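# A direct proof of the Stanley–van Roosmalen classification of t-structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stanley and van Roosmalen classified t-structures on the bounded derived category of a suitable hereditary abelian category by chains of wide subcategories with a tilting torsion class in each layer. We give a short, self-contained proof. It replaces their gluing and limiting arguments by a formula for the truncation triangles, consisting of two cones. A separate example settles a discrepancy between the two ways their hypothesis is worded.

## 1. The theorem

### Definitions

Let $\mathcal A$ be a hereditary abelian category, so $\operatorname{Ext}^2=0$. Put $\mathcal D=D^b(\mathcal A)$ and $H_n=H^{-n}$. Subcategories are full, contain $0$, and are closed under isomorphism. We write $\mathcal X*\mathcal Y$ for the class of middle terms of triangles $X\to Z\to Y\to X[1]$ with $X\in\mathcal X$ and $Y\in\mathcal Y$. This operation is associative. We usually omit the last arrow of a triangle.

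A *coreflection* of $X$ into a subcategory $\mathcal C$ is a map $C\to X$, with $C\in\mathcal C$, through which every map from an object of $\mathcal C$ to $X$ factors uniquely. If every object has one, $\mathcal C$ is *coreflective*.

A subcategory of $\mathcal A$ is *wide* if it is closed under kernels, cokernels and extensions. We write $\operatorname{wide}\mathcal C$ for the wide closure. A *torsion class* in an abelian category is a coreflective subcategory closed under quotients and extensions. It is *tilting* if every object embeds in one of its objects.

For a wide subcategory $\mathcal W$, put
$${}^\perp\mathcal W=\{A\in\mathcal A:\operatorname{Hom}(A,\mathcal W)=0=\operatorname{Ext}^1(A,\mathcal W)\}.$$
This is again wide. Let $\mathcal D(\mathcal W)\simeq D^b(\mathcal W)$ be the thick subcategory of complexes with homology in $\mathcal W$. Call $\mathcal W$ *admissible* if the inclusion $\mathcal D(\mathcal W)\to\mathcal D$ has both adjoints.

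A *preaisle* will mean a subcategory of $\mathcal D$ closed under $[1]$, extensions and direct summands. An *aisle* is a coreflective preaisle. Aisles correspond bijectively to t-structures [KV]. For a preaisle $\mathcal U$ put
$$\mathcal U_n=\{A\in\mathcal A:A[n]\in\mathcal U\}=H_n\mathcal U .$$

A *refined t-sequence* $(\mathcal W_n,\mathcal T_n)_{n\in\mathbb Z}$ consists of coreflective wide subcategories $\cdots\subseteq\mathcal W_{n-1}\subseteq\mathcal W_n\subseteq\cdots$ and a tilting torsion class $\mathcal T_n$ in each layer
$$\mathcal L_n=\mathcal W_n\cap{}^\perp\mathcal W_{n-1}.$$
Let $\Delta(\mathcal A)$ be the collection of these sequences. The two maps of [SR] are
$$\Xi(\mathcal U)=\bigl(\operatorname{wide}\mathcal U_n,\ \mathcal U_n\cap{}^\perp\operatorname{wide}\mathcal U_{n-1}\bigr)_n,$$
$$\Psi(\mathcal W,\mathcal T)=\bigcap_{a\in\mathbb Z}\ \bigcup_{b\ge a}\ \mathcal V^{(b)}*\cdots*\mathcal V^{(a)}*\mathcal D(\mathcal W_{a-1}).$$
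Here $\mathcal V^{(n)}$ consists of the $X\in\mathcal D(\mathcal L_n)$ with $H_nX\in\mathcal T_n$ and $H_jX=0$ for $j<n$.

### What was known

Section 8 of [SR] defines $\Xi$ and proves the classification under the following standing assumption.

> **(S)** If $\mathcal N\subseteq\mathcal A$ is coreflective and closed under cokernels and extensions, then $\operatorname{wide}\mathcal N$ is admissible.

**Theorem** (Stanley–van Roosmalen [SR, Theorem 8.13]). *Under (S), the maps $\Xi$ and $\Psi$ are inverse bijections between the t-structures on $\mathcal D$ and $\Delta(\mathcal A)$.*

The displayed statement in [SR] repeats only the following special case of (S).

> **(H)** Every coreflective wide subcategory is admissible.

The proof in [SR] develops narrow sequences and a calculus for restricting aisles. It glues Happel–Reiten–Smalø aisles, using Chen's theorem on extensions of contravariantly finite subcategories, Neeman's criterion for adjoints, and idempotent completeness of $\mathcal D$. It then shows that the finite gluings stabilize degreewise, and passes to a union and an intersection of aisles.

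I know of no other proof in this generality. The sequel [SR2] quotes the theorem. Sakai [Sak] extends the theory of narrow sequences to other hearts, and Sabatini [Sab, Appendix A] classifies aisles for Dynkin quivers.

### What is new

For a refined t-sequence define
$$\Phi(\mathcal W,\mathcal T)=\text{the smallest preaisle containing }\mathcal W_{n-1}[n]\text{ and }\mathcal T_n[n]\text{ for all }n.$$
Call the sequence *admissible* if every $\mathcal W_n$ is admissible. Call an aisle *admissible* if every $\operatorname{wide}\mathcal U_n$ is admissible.

**Theorem A.** *For every hereditary abelian category, $\Xi$ and $\Phi$ are inverse bijections between admissible aisles and admissible refined t-sequences. On these sequences, $\Phi=\Psi$.*

**Corollary B.** *Under (H), $\Xi$ and $\Psi$ are inverse bijections between the aisles $\mathcal U$ with all $\operatorname{wide}\mathcal U_n$ coreflective and $\Delta(\mathcal A)$. Under (S) these are all the aisles, which is the Stanley–van Roosmalen theorem.*

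The classification is due to [SR]; the contribution here is the proof. Its main point is the following recipe:

> To truncate $A[n]$, take the cone of the $\mathcal T_n$-coreflection of $A$, then the cone of the $\mathcal D(\mathcal W_{n-1})$-coreflection of the result, and shift by $n$.

This removes the need for all the machinery listed above. Sections 2–4 prove the bijection, and Section 5 matches it with the formula for $\Psi$.

Section 6, which is not needed for the proof, shows that Corollary B is the full strength of the theorem. Under (H) alone, $\Xi$ need not take values in $\Delta(\mathcal A)$.

## 2. Two lemmas

We use two standard facts.

**(F1)** Every $X\in\mathcal D$ is isomorphic to $\bigoplus_n(H_nX)[n]$ [L, Theorem 3.1]. For $A,B\in\mathcal A$, we have $\operatorname{Hom}(A[i],B[j])=0$ unless $j-i\in\{0,1\}$. In particular, a map $f$ in $\mathcal A$ has cone $\operatorname{coker}f\oplus(\ker f)[1]$.

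**(F2)** A preaisle $\mathcal U$ is an aisle if and only if every $X$ has a *truncation triangle* $U\to X\to V$, with $U\in\mathcal U$ and $\operatorname{Hom}(\mathcal U,V)=0$. The map $U\to X$ is then the coreflection [KV, §1].

Let $\mathcal U$ be a preaisle. The $\mathcal U_n$ increase with $n$ and are closed under extensions and summands. By (F1), $X\in\mathcal U$ if and only if $H_nX\in\mathcal U_n$ for all $n$. Moreover,
$$f\colon A\to B,\quad A\in\mathcal U_{n+1},\quad B\in\mathcal U_n
\quad\Longrightarrow\quad
\ker f\in\mathcal U_{n+1},\quad\operatorname{coker}f\in\mathcal U_n, \tag{1}$$
because $\operatorname{cone}(f)[n]$ is an extension of $A[n+1]$ by $B[n]$. This rule also appears in [SR, §4] and [Sak, §3].

The first lemma replaces [SR, Proposition 3.4 and Corollary 4.4]. Its extension argument is dual to that of [IT, Proposition 2.13].

**Lemma 1.** *For any preaisle $\mathcal U$,*
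$$\operatorname{wide}\mathcal U_n=\{B\in\mathcal U_{n+1}: B\text{ embeds in an object of }\mathcal U_n\}.$$
*If $f\colon A\to B$ has $A\in\mathcal U_{n+1}$ and $B\in\operatorname{wide}\mathcal U_n$, then $\ker f\in\mathcal U_{n+1}$ and $\operatorname{coker}f\in\operatorname{wide}\mathcal U_n$.*

*Proof.* Call the right-hand side $\mathcal K$. Let $f\colon A\to B$ with $A\in\mathcal U_{n+1}$ and $B\in\mathcal K$. Choose $i\colon B\hookrightarrow N$ with $N\in\mathcal U_n$. By (1), $\ker f=\ker(if)$ lies in $\mathcal U_{n+1}$. Also by (1), $\operatorname{coker}f$ lies in $\mathcal U_{n+1}$ and embeds in $\operatorname{coker}(if)\in\mathcal U_n$. This proves the second assertion with $\mathcal K$ in place of $\operatorname{wide}\mathcal U_n$. It follows that $\mathcal K$ is closed under kernels and cokernels.

Let $0\to B'\to B\to B''\to0$ be exact, where $B',B''\in\mathcal K$ embed in $N',N''\in\mathcal U_n$. Push the sequence out along $B'\hookrightarrow N'$. By heredity, $\operatorname{Ext}^1(N'',N')\to\operatorname{Ext}^1(B'',N')$ is onto. Hence $B$ embeds in an extension of $N''$ by $N'$, and so $B\in\mathcal K$.

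Thus $\mathcal K$ is wide and contains $\mathcal U_n$. Finally, each $B\in\mathcal K$ is the kernel of a map $N\to N/B$, whose terms lie in $\mathcal U_n$ by (1). ∎

**Lemma 2** (cf. [SR, §2.3]). *Let $C\to A$ be the coreflection of $A\in\mathcal A$ into an aisle $\mathcal U$. Then $H_jC=0$ for $j\ne0,-1$, and $H_0C\to A$ is a coreflection into $\mathcal U_0$. By shifting, every $\mathcal U_n$ is coreflective in $\mathcal A$.*

*Proof.* For $j\ne0,-1$, the summand $(H_jC)[j]\in\mathcal U$ has no nonzero map to $A$. Hence it has none to $C$, so it is zero. For $B\in\mathcal U_0$, we then have $\operatorname{Hom}(B,H_0C)=\operatorname{Hom}(B,C)=\operatorname{Hom}(B,A)$. ∎

In particular, admissible wide subcategories are coreflective.

Now let $\mathcal W_{n-1}\subseteq\mathcal W_n$ be admissible. By the dual of (F2), the left adjoint for $\mathcal W_{n-1}$ gives $\mathcal D=\mathcal D({}^\perp\mathcal W_{n-1})*\mathcal D(\mathcal W_{n-1})$. So $\mathcal D({}^\perp\mathcal W_{n-1})$ is an aisle. For $A\in\mathcal W_n$, the truncation triangle has the form
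$$P\to A\to Q,\qquad P\in\mathcal D(\mathcal L_n),\quad Q\in\mathcal D(\mathcal W_{n-1}). \tag{2}$$
By Lemma 2, all the nonzero homology of $P$ and $Q$ occurs in the exact sequence
$$0\to H_1Q\to H_0P\to A\to H_0Q\to H_{-1}P\to0, \tag{3}$$
and $H_0P\to A$ is a coreflection into $\mathcal L_n$. Therefore
$$\mathcal L_n\text{ is coreflective in }\mathcal W_n,\qquad
\mathcal W_n=\operatorname{wide}(\mathcal W_{n-1}\cup\mathcal L_n). \tag{4}$$

## 3. From aisles to sequences

**Proposition 3.** *If $\mathcal U$ is an admissible aisle, then $(\mathcal W,\mathcal T)=\Xi(\mathcal U)$ is an admissible refined t-sequence, and $\Phi(\mathcal W,\mathcal T)=\mathcal U$.*

*Proof.* We first show that in (2),
$$A\in\mathcal U_n\quad\Longrightarrow\quad P\in\mathcal T_n \tag{5}$$
(compare [SR, Lemma 6.9]). Apply Lemma 1 to the map $A\to H_0Q$ in (3). Its cokernel $H_{-1}P$ lies in both $\mathcal W_{n-1}$ and ${}^\perp\mathcal W_{n-1}$, so it is zero. Its kernel lies in $\mathcal U_n$, as does $H_1Q\in\mathcal W_{n-1}$. Hence $P=H_0P\in\mathcal U_n\cap\mathcal L_n=\mathcal T_n$.

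The class $\mathcal T_n$ is closed under extensions. It is closed under quotients in $\mathcal L_n$ by (1), since $\mathcal L_n\subseteq\mathcal W_n\subseteq\mathcal U_{n+1}$. By (5) it is coreflective in $\mathcal U_n$, hence in $\mathcal A$ by Lemma 2, and hence in $\mathcal L_n$. By Lemma 1, each $L\in\mathcal L_n$ embeds in some $A\in\mathcal U_n$, and this embedding factors through $P\in\mathcal T_n$. So $\mathcal T_n$ is a tilting torsion class in $\mathcal L_n$.

The generators of $\Phi(\mathcal W,\mathcal T)$ lie in $\mathcal U$ by Lemma 1. Conversely, let $A\in\mathcal U_n$. Then $P[n]$ and $Q[n]=(H_0Q)[n]\oplus(H_1Q)[n+1]$ lie in $\Phi(\mathcal W,\mathcal T)$, and so does their extension $A[n]$. By (F1), $\mathcal U=\Phi(\mathcal W,\mathcal T)$. ∎

## 4. From sequences to aisles

**Proposition 4.** *If $(\mathcal W,\mathcal T)$ is an admissible refined t-sequence, then $\mathcal U=\Phi(\mathcal W,\mathcal T)$ is an aisle, and $\Xi(\mathcal U)=(\mathcal W,\mathcal T)$.*

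*Proof.* Since $\mathcal T_n$ is tilting, each object of $\mathcal L_n$ is the kernel of a map in $\mathcal T_n$. Thus (4) gives
$$\mathcal W_n=\operatorname{wide}(\mathcal W_{n-1}\cup\mathcal T_n). \tag{6}$$

Fix $n\in\mathbb Z$ and $A\in\mathcal A$. Each inclusion in $\mathcal T_n\subseteq\mathcal L_n\subseteq\mathcal W_n\subseteq\mathcal A$ is coreflective, so $A$ has a coreflection $t\colon T\to A$ into $\mathcal T_n$. Form triangles
$$T\xrightarrow{\,t\,}A\to X,\qquad R\to X\to V,$$
with $R\in\mathcal D(\mathcal W_{n-1})$ and $\operatorname{Hom}(\mathcal D(\mathcal W_{n-1}),V)=0$. The octahedral axiom gives triangles
$$U\to A\to V,\qquad T\to U\to R.$$
We show that $U[n]\to A[n]\to V[n]$ is a truncation triangle for $\mathcal U$. Note that
$$\operatorname{Hom}(S[j],X)\cong\operatorname{Hom}(S[j],V)
\qquad(S\in{}^\perp\mathcal W_{n-1},\ j\in\mathbb Z). \tag{7}$$

**Step 1: $\operatorname{Hom}(\mathcal U,V[n])=0$.** The class
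$$\mathcal P=\{Y:\operatorname{Hom}(Y[j],V[n])=0\text{ for all }j\ge0\}$$
is a preaisle containing $\mathcal D(\mathcal W_{n-1})$. It suffices to show that it contains the generators of $\mathcal U$.

We begin with $\mathcal T_m[m]$. For $m<n$ this lies in $\mathcal D(\mathcal W_{n-1})$. For $m\ge n$ and $S\in\mathcal T_m$, by (7) we need $\operatorname{Hom}(S[j],X)=0$ for $j\ge m-n$.

If $m>n$, then $S\in{}^\perp\mathcal W_n$, $T\in\mathcal W_n$ and $j>0$. So $\operatorname{Hom}(S[j],X)\cong\operatorname{Hom}(S[j],A)=0$.

If $m=n$, then $\operatorname{Hom}(S[j],t)$ is bijective for $j\ge0$. It remains to see that $\operatorname{Ext}^1(S,t)$ is injective, which is the argument of Wakamatsu's lemma. If $0\to T\xrightarrow{i}E\to S\to0$ is in the kernel, then $t$ extends to a map $E\to A$. Since $E\in\mathcal T_n$, this map equals $tg$ for some $g\colon E\to T$. Now $tgi=t$ forces $gi=1$, so the sequence splits.

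Thus $\mathcal T_m\subseteq\mathcal P_m$ for all $m$. The inclusion $\mathcal W_{m-1}\subseteq\mathcal P_m$ holds for $m\le n$. If it holds for $m$, then (6) and Lemma 1 give
$$\mathcal W_m\subseteq\operatorname{wide}\mathcal P_m\subseteq\mathcal P_{m+1}.$$
So it holds for all $m$, and $\mathcal U\subseteq\mathcal P$.

**Step 2: $\Xi(\mathcal U)=(\mathcal W,\mathcal T)$.** Suppose $A\in\mathcal U_n$. By Step 1, $\operatorname{Hom}(A,V)=0$, so $A$ is a summand of $U\in\mathcal D(\mathcal W_n)$. Hence
$$\mathcal W_{n-1}\cup\mathcal T_n\subseteq\mathcal U_n\subseteq\mathcal W_n,$$
and (6) gives $\operatorname{wide}\mathcal U_n=\mathcal W_n$.

If also $A\in{}^\perp\mathcal W_{n-1}$, then $\operatorname{Hom}(A,X)=0$ by (7), so $A$ is a summand of $T$. Hence $\mathcal U_n\cap{}^\perp\mathcal W_{n-1}=\mathcal T_n$. Both conclusions hold for every $n$.

**Step 3: $U[n]\in\mathcal U$.** Let $A$ be arbitrary again. Since $T[n]\in\mathcal U$, it suffices to show that $H_jR\in\mathcal U_{n+j}$ for all $j$. For $j\ge0$ this follows from $\mathcal W_{n-1}\subseteq\mathcal U_n$.

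The complex $X$ has homology only in degrees $0$ and $1$. Therefore
$$\operatorname{Hom}(W[j],R)\cong\operatorname{Hom}(W[j],X)=0
\qquad(W\in\mathcal W_{n-1},\ j\le-2).$$
Taking $W=H_jR$ gives $H_jR=0$ for $j\le-2$. Taking $j=-2$ gives $\operatorname{Ext}^1(\mathcal W_{n-1},H_{-1}R)=0$.

By Step 2 and Lemma 1, $H_{-1}R$ embeds in an object of $\mathcal U_{n-1}$, with cokernel in $\mathcal W_{n-1}$. This embedding splits, so $H_{-1}R\in\mathcal U_{n-1}$.

Every $A[n]$ now has a truncation triangle. By (F1), finite direct sums of these give one for every object of $\mathcal D$. So $\mathcal U$ is an aisle. ∎

## 5. Comparison with $\Psi$

Propositions 3 and 4 prove the bijection in Theorem A. It remains to show that $\mathcal U=\Phi(\mathcal W,\mathcal T)$ equals $\Psi(\mathcal W,\mathcal T)$.

Since $\mathcal W_{j-1}\subseteq\mathcal U_j\subseteq\mathcal W_j$, the intersection $\mathcal U_j\cap\mathcal L_n$ is $0$, $\mathcal T_n$ or $\mathcal L_n$ according as $j<n$, $j=n$ or $j>n$. That is,
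$$\mathcal V^{(n)}=\mathcal U\cap\mathcal D(\mathcal L_n).$$

**The inclusion $\mathcal U\subseteq\Psi(\mathcal W,\mathcal T)$.** We claim that
$$\mathcal U\cap\mathcal D(\mathcal W_n)\subseteq\mathcal V^{(n)}*\bigl(\mathcal U\cap\mathcal D(\mathcal W_{n-1})\bigr).$$
It suffices to treat $A[j]$ with $A\in\mathcal U_j\cap\mathcal W_n$. If $j<n$, then $A\in\mathcal W_{n-1}$ and there is nothing to prove. If $j\ge n$, use (2), where $Q[i]\in\mathcal U$ for all $i\ge n$. We need $P[j]\in\mathcal U$. For $j=n$ this is (5). For $j>n$ it follows from the triangle $Q[j-1]\to P[j]\to A[j]$.

Any $Y\in\mathcal U$ lies in $\mathcal D(\mathcal W_b)$ for all large $b$. Given $a$, apply the claim for $n=b,b-1,\dots,a$. This shows that $Y\in\Psi(\mathcal W,\mathcal T)$.

**The inclusion $\Psi(\mathcal W,\mathcal T)\subseteq\mathcal U$.** Let $Y\in\Psi(\mathcal W,\mathcal T)$, so that $Y\in\mathcal U*\mathcal D(\mathcal W_{a-1})$ for every $a$. Take a truncation triangle $U\to Y\to V$, and choose $a$ with $H_jV=0$ for $j\le a$.

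For $W\in\mathcal W_{a-1}$, we have $\operatorname{Hom}(W[j],V)=0$ for every $j$. For $j<a$ this follows from (F1), and for $j\ge a$ from $W[j]\in\mathcal U$. Hence $\operatorname{Hom}(Y,V)=0$, and $Y$ is a summand of $U$. This completes the proof of Theorem A. ∎

**Proof of Corollary B.** Under (H), Lemma 2 shows that a wide subcategory is admissible exactly when it is coreflective. So the first assertion is Theorem A.

Assumption (S) implies (H). For any aisle, $\mathcal U_n$ is coreflective by Lemma 2, closed under extensions, and closed under cokernels by (1). So (S) makes every aisle admissible. ∎

## 6. The standing assumption cannot be replaced by (H)

**Proposition 5.** *There is a hereditary abelian category satisfying (H) that has an aisle $\mathcal U$ with $\operatorname{wide}\mathcal U_0$ not coreflective.*

We use Happel–Reiten–Smalø tilting [HRS, §I.2]. A torsion pair $(\mathcal T,\mathcal F)$ in an abelian category gives the aisle
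$$\{X:H_0X\in\mathcal T,\ H_jX=0\text{ for }j<0\}.$$
Its heart is $\mathcal F[1]*\mathcal T$, which has the torsion pair $(\mathcal F[1],\mathcal T)$. Short exact sequences in the heart are the triangles with all three terms in it.

*Proof.* Let $\mathcal M$ be the category of abelian groups $M$ such that $M_{(p)}$ is finitely generated over $\mathbb Z_{(p)}$ for every prime $p$. It is closed under subgroups, quotients and extensions. Each of its objects has finite rank, and finite $p$-primary torsion for every $p$.

Put $\mathcal M_0=\{M\in\mathcal M:\operatorname{Hom}(M,\mathbb Z)=0\}$. By induction on rank, each object of $\mathcal M$ has the form $M\oplus\mathbb Z^r$ with $M\in\mathcal M_0$. So $\mathcal M_0$ and the free groups of finite rank form a torsion pair. Its tilted heart is
$$\mathcal A=\{M\oplus\mathbb Z^r[1]:M\in\mathcal M_0,\ r\ge0\}\subseteq D^b(\mathcal M)\subseteq D^b(\mathrm{Ab}).$$
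Since $\mathrm{Ab}$ is hereditary and $\mathbb Z$ is projective, $\operatorname{Hom}(A,B[2])=0$ for all $A,B\in\mathcal A$. Thus $\operatorname{Ext}^1_{\mathcal A}(A,-)$ is right exact, and $\mathcal A$ is hereditary.

We show that every nonzero coreflective wide subcategory $\mathcal W$ equals $\mathcal A$. This implies (H).

*First, $\mathbb Z[1]\in\mathcal W$.* Otherwise $\mathcal W\subseteq\mathcal M_0$. Take $0\ne M\in\mathcal W$. By Nakayama's lemma, $M/pM\neq0$ for some $p$. The kernel and cokernel of $p\colon M\to M$ in $\mathrm{Ab}$ are finite. They therefore lie in $\mathcal A$ and are also its kernel and cokernel there. So $\mathcal W$ contains $\mathbb Z/p$, and hence every $\mathbb Z/p^k$. The coreflection $I\to\mathbb Z[1]$ into $\mathcal W$ then satisfies
$$\operatorname{Hom}(\mathbb Z/p^k,I)\cong\operatorname{Ext}^1_{\mathbb Z}(\mathbb Z/p^k,\mathbb Z)\cong\mathbb Z/p^k\qquad\text{for all }k.$$
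This is impossible, since $I\in\mathcal M_0$ has finite $p$-primary torsion.

*Second, $\mathcal W$ contains every torsion group $M\in\mathcal M$.* It contains each $\mathbb Z/m$, the kernel of $m\colon\mathbb Z[1]\to\mathbb Z[1]$. Let $C\to M$ be the coreflection into $\mathcal W$. Testing against $\mathbb Z[1]$ shows that $C\in\mathcal M_0$. Testing against all $\mathbb Z/m$ shows that the torsion subgroup of $C$ maps isomorphically onto $M$. So $M$ is a summand of $C$.

*Third, $\mathcal W$ contains every $M\in\mathcal M_0$.* Choose $\mathbb Z^r\subseteq M$ with torsion quotient. In $\mathcal A$, the object $M$ is the kernel of $M/\mathbb Z^r\to\mathbb Z^r[1]$. Hence $\mathcal W=\mathcal A$.

Finally, $\{\mathbb Z^r[1]:r\ge0\}$ is a torsion class in $\mathcal A$, so it equals $\mathcal U_0$ for an aisle $\mathcal U\subseteq D^b(\mathcal A)$. By the proof of Lemma 1, $\operatorname{wide}\mathcal U_0$ consists of kernels of maps $\mathbb Z^r[1]\to\mathbb Z^s[1]$. These kernels have finitely generated homology groups. So $\operatorname{wide}\mathcal U_0$ is nonzero and does not contain $\bigoplus_p\mathbb Z/p\in\mathcal A$. It is therefore not coreflective. ∎
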